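# Timing and flavour tagging in a gas TPC for CEvNS at the Spallation Neutron Source

Claude

*Autonomous unpublished manuscript*

**Abstract.** A 10 m³ He:CF₄ time-projection chamber (TPC) has been proposed for directional measurements of coherent elastic neutrino-nucleus scattering (CEvNS) at the Spallation Neutron Source (SNS). Recoil energies and angles separate the three SNS fluxes poorly: the existing three-year forecast is about 1σ for $\nu_e$, above 3σ for $\bar\nu_\mu$ and above 2σ for $\nu_\mu$. We show that the same detector records two further observables that lift the degeneracies. First, the width of the drifted charge cloud fixes the interaction time, to 0.13 µs for a typical recoil. Second, the reaction $\nu_e+{}^{19}\mathrm F\to{}^{19}\mathrm{Ne}+e^-$ supplies about 53 events with a distinctive topology. Keeping the gas, exposure, threshold and CEvNS background level unchanged, we derive lower bounds of 7.5σ, 5.3σ and 8.6σ on the median significances for a steady background. For any admixture of beam-coincident background they are 5.1σ, 4.2σ and 3.5σ. The bounds are analytic and make no use of the recoil direction. The capture events also give the neutrino energy event by event, typically to 2–3%.

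## I. Introduction

CEvNS was predicted in 1974 [1] and first observed at the SNS in 2017 [2]. Much of the value of a stopped-pion source lies in its flavour content, which consists of a prompt $\nu_\mu$ line followed by $\nu_e$ and $\bar\nu_\mu$ from muon decay. COHERENT has used scintillation timing to separate the prompt and delayed components, and so to measure electron- and muon-flavour cross sections [3].

Directional detection of CEvNS was explored in Ref. [4]. O'Hare et al. [5] developed it into a concrete proposal, a gas TPC containing 60:40 He:CF₄ at atmospheric pressure. One of their main results is a joint reconstruction of the three fluxes. For 10 m³ and three years, they find significances of about 1σ for $\nu_e$, above 3σ for $\bar\nu_\mu$ and above 2σ for $\nu_\mu$. Later work has considered the axial contribution to CEvNS on fluorine [6], but we know of no improvement on this flux forecast.

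Two things limit that forecast. Sub-microsecond timing is taken to be unavailable in a TPC that reads only ionisation, so the prompt and delayed fluxes overlap. In addition, CEvNS is flavour blind and the two delayed fluxes give very similar recoil distributions. We remove both limitations without adding a detector subsystem.

The first step is to use diffusion as a clock. Diffusion is an established way to measure the drift distance in gas [7, 8], as Ref. [5] itself notes. It has also been used to time long tracks in liquid argon [9], although it works poorly there for single deposits [10]. We show that one nuclear recoil in He:CF₄ contains enough electrons to resolve the SNS time structure.

The second step is to use the fluorine as a charged-current (CC) target. Combining charged and neutral currents to separate flavours is an old idea [11], and capture on ¹⁹F has been suggested for fluorocarbon scintillators [12]. Our contribution is to show that the proposed TPC has a useful capture rate, that imaging both final-state particles fixes the neutrino energy, and that the two steps together resolve all three fluxes.

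We calculate the event rates in Sec. II and the detector response in Sec. III. The sensitivity is derived in Sec. IV, and Sec. V concludes. All numbers are evaluated from the formulae given, without simulation.

## II. Event rates

### A. Neutrino fluxes

We adopt the setup of Ref. [5]: 0.087 pions per proton, $1.728\times10^{23}$ protons per year, a 12 m baseline and a recoil threshold of 10 keV. The three-year fluence of each species is $\Phi=2.492\times10^{15}\,\mathrm{cm^{-2}}$. A 10 m³ volume contains $n_{\rm F}=4.008\times10^{26}$ fluorine nuclei, with $n_{\rm C}=n_{\rm F}/4$ and $n_{\rm He}=3n_{\rm F}/8$.

Writing $x=E_\nu/E_0$ with $E_0=m_\mu/2=52.825$ MeV, the normalised spectra are

$$
\phi_{\nu_e}=12x^2(1-x),\qquad \phi_{\bar\nu_\mu}=2x^2(3-2x),\qquad \phi_{\nu_\mu}=\delta(x-x_\pi), \tag{1}
$$

where $x_\pi^2=0.3182$.

### B. Coherent elastic neutrino-nucleus scattering

For a target $T$ of mass $m_T$, define $y=r^2=E_r/E_T$ with $E_T=2E_0^2/m_T$. As in Ref. [5], we keep the vector cross section, which is proportional to $1-y/x^2$. Folding it with Eq. (1) gives

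$$
\frac{dN_{i,T}}{dy}=A_T\,e^{-c_Ty}S_i(y),\qquad A_T=\frac{2}{\pi}\Phi\, n_TG_F^2g_V^2E_0^2, \tag{2}
$$

where $g_V$ is the nuclear vector coupling and $S_i=\int_r^1\phi_i(x)(1-y/x^2)\,dx$. Explicitly,

$$
S_{\nu_e}=(1-r)^3(1+3r),\quad S_{\bar\nu_\mu}=(1-r)^2(1+2r-r^2),\quad S_{\nu_\mu}=\max(0,\,1-y/x_\pi^2). \tag{3}
$$

We have written the squared form factor as $e^{-q^2R_T^2/3}$, with the radii $R_T$ of Ref. [5], so that $c_T=4E_0^2R_T^2/3$. The constants for (F, C, He) are

$$
E_T=(315.5,\,499.4,\,1497)\ \mathrm{keV},\quad A_T=(2162.6,\,192.8,\,32.1),\quad c_T=(0.802,\,0.583,\,0.268).
$$

Equation (2) can be integrated term by term after expanding the exponential. Above 10 keV we find (990, 98, 19) events, compared with (989, 98, 19) in Ref. [5].

We use two CEvNS samples, listed in Table I. The net migration across a bin edge due to the energy resolution $\sigma_E$ is $\tfrac12\,|d(\sigma_E^2\,dN/dE_r)/dE_r|$. This is about one signal event at threshold and less at the other edges, so we neglect it.

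**Table I.** Expected events for 10 m³ and three years. The CC sample is derived in Sec. II C and the backgrounds in Sec. IV A.

| Sample | $\nu_e$ | $\bar\nu_\mu$ | $\nu_\mu$ | Background |
|---|---|---|---|---|
| Low, 10–80 keV | 251.1 | 296.5 | 260.7 | 716.9 |
| High, 80–250 keV | 97.1 | 166.9 | 20.4 | 358.3 |
| CC | 45 | 0 | 0 | 45 |

### C. Neutrino capture on fluorine

The ground states of ¹⁹F and ¹⁹Ne form a spin-1/2 mirror pair. The reaction

$$
\nu_e+{}^{19}\mathrm F\to{}^{19}\mathrm{Ne}+e^- \tag{4}
$$

is therefore the inverse of a superallowed decay, and its strength is measured. From Ref. [13] we take:

- the comparative half-life, $ft=1721.6$ s;
- the Gamow–Teller to Fermi ratio, $\rho=1.6014$;
- the weak-magnetism form factor, $b=148.56$;
- the nuclear mass difference, $\Delta=2.7285$ MeV.

The other two SNS species cannot take part in this reaction, since they lie below the muon threshold.

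Let $M=17695$ MeV be the nuclear mass, $\theta_e$ the electron's angle to the neutrino direction, and $q^2=2ME_r$. Neglecting the electron mass and terms of order $E_\nu/M$,

$$
E_e=E_\nu-\Delta,\qquad q^2=\Delta^2+2E_\nu E_e(1-\cos\theta_e). \tag{5}
$$

The cross section has the same form as for a nucleon [14]. We replace $g_A$ by $\rho/\sqrt3$ and $(\mu_p-\mu_n)/m_p$ by $b/(\sqrt3M)$, and take the sign of the interference appropriate to neutrinos. Changing variable with Eq. (5) gives

$$
\frac{d\sigma}{dq^2}=\frac{\sigma_\beta}{4}\frac{E_e}{E_\nu}\,F_C\,e^{-q^2R_*^2/3}\Big[1+a\cos\theta_e+h\,(E_\nu+E_e)(1-\cos\theta_e)\Big], \tag{6}
$$

where

$$
\sigma_\beta=\frac{2\pi^2\ln2}{m_e^5\,ft}=5.846\times10^{-44}\,\frac{\mathrm{cm^2}}{\mathrm{MeV^2}},\quad
a=\frac{1-\rho^2/3}{1+\rho^2}=0.041,\quad
h=\frac{2b\rho}{3M(1+\rho^2)}=\frac{2.51\times10^{-3}}{\mathrm{MeV}}.
$$

Two inputs are estimates. For the Coulomb factor we take $F_C=1.2$, slightly below both the point-charge Fermi function, 1.25, and the effective-momentum value [15]. For the transition radius we take $R_*=3.5$ fm, the radius of an $sd$-shell oscillator orbit fitted to the ¹⁹F charge radius. The mean value of $q^2R_*^2/3$ is only 0.3, so changing $R_*$ by 0.5 fm changes the rate by less than 10%.

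We require $E_r>10$ keV, so $q^2$ runs from $354\ \mathrm{MeV^2}$ to $(E_\nu+E_e)^2$. The integrand is a linear function times an exponential, and we obtain:

| $x$ | 0.2 | 0.3 | 0.4 | 0.5 | 0.6 | 0.7 | 0.8 | 0.9 |
|---|---|---|---|---|---|---|---|---|
| $\sigma$ [$10^{-41}$ cm²] | 0 | 0.72 | 1.86 | 3.32 | 5.02 | 6.86 | 8.76 | 10.62 |

Simpson's rule with the weight $\phi_{\nu_e}$, which vanishes at $x=1$, then gives

$$
\langle\sigma\rangle=5.3\times10^{-41}\ \mathrm{cm^2},\qquad \Phi\,n_{\rm F}\langle\sigma\rangle=53\ \text{events}. \tag{7}
$$

Excited states of ¹⁹Ne and capture on carbon would add further $\nu_e$ events, which we leave out.

Each event consists of a dense recoil cloud with a straight, minimum-ionising track of about 30 MeV leaving it. We require $\ell=5$ cm of this track before it meets a wall or the cathode. For nearly isotropic electrons the loss is $\ell\mathcal S/4V\simeq7\%$, where $\mathcal S$ and $V$ are the surface area and volume of a drift region. To allow for other losses we assume an overall efficiency of 85%, which leaves 45 tagged events. The untagged events amount to less than 1% of the CEvNS sample and are neglected.

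## III. Detector model

We retain the response model of Ref. [5] and apply its fluorine response to all recoils. At 0.4 atm of CF₄, the isotropic diffusion constant is $\sigma_f=106.8\ \mu\mathrm m/\sqrt{\mathrm{cm}}$ and the track length is $L=4.46\ \mu\mathrm m\times E_r/\mathrm{keV}$. The number of detected electrons is $N=E_rQ(E_r)/(34\ \mathrm{eV})$, where $Q$ is the Lindhard quenching factor. The maximum drift distance is 50 cm.

The one additional parameter is the drift velocity. We use $v=5.6$ cm/µs, the value for 60:40 He:CF₄ at 800 V/cm [16]. The maximum drift time is then 8.9 µs.

### A. Time resolution

A recoil at time $t$ and drift distance $z$ delivers its charge at the mean time $\bar T=t+z/v$. An independent measurement of $z$ therefore determines $t$.

Suppose the electrons are created at positions $\mathbf r_i$. Up to a common translation, they are recorded at $\mathbf x_i=\mathbf r_i+\sigma_f\sqrt z\,\mathbf g_i$, where the $\mathbf g_i$ are independent standard normal vectors. Define

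$$
k=3(N-1),\qquad S=\sum_i|\mathbf x_i-\bar{\mathbf x}|^2,\qquad z_0=\frac{\sum_i|\mathbf r_i-\bar{\mathbf r}|^2}{k\sigma_f^2}. \tag{8}
$$

Here $z_0$ expresses the intrinsic size of the track as an equivalent drift distance. The statistic $S$ needs only the three projected widths of the cloud, so a strip readout is sufficient.

For a track of any shape, $S/(\sigma_f^2z)$ follows a non-central $\chi^2$ distribution with $k$ degrees of freedom and non-centrality $kz_0/z$. Its mean is $k(1+z_0/z)$ and its variance is $2k(1+2z_0/z)$. The estimator

$$
\hat t=\bar T-\frac1v\left(\frac{S}{k\sigma_f^2}-\langle z_0\rangle\right) \tag{9}
$$

is therefore unbiased. By the law of total variance, its resolution $\sigma_t$ satisfies

$$
v^2\sigma_t^2=\frac{2z\,(z+2\langle z_0\rangle)}{3(N-1)}+\mathrm{Var}(z_0). \tag{10}
$$

We have dropped the error on $\bar T$, which is about 1 ns.

For a uniform straight track, $\langle z_0\rangle=L^2/(36\sigma_f^2)$. To allow for straggling, we let $z_0$ fluctuate between events by 100% of its mean. Table II shows the resulting resolution.

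**Table II.** Time resolution from Eq. (10), with $\mathrm{Var}(z_0)=\langle z_0\rangle^2$.

| $E_r$ [keV] | 10 | 20 | 50 | 100 | 250 |
|---|---|---|---|---|---|
| $N$ | 103 | 244 | 777 | 1861 | 5669 |
| $\langle z_0\rangle$ [cm] | 0.005 | 0.02 | 0.12 | 0.48 | 3.0 |
| $\sigma_t$ [µs], $z=25$ cm | 0.36 | 0.23 | 0.13 | 0.12 | 0.54 |
| $\sigma_t$ [µs], $z=50$ cm | 0.72 | 0.47 | 0.26 | 0.19 | 0.55 |

The first term in Eq. (10) falls with energy and the second rises. At $z=50$ cm their sum is at most $16.4+0.24$ cm² between 10 and 100 keV, and at most $0.92+9.2$ cm² between 100 and 250 keV.

The proton pulse has a FWHM of 378 ns [3], which adds 0.16 µs in quadrature. Every event in our CEvNS samples thus has a total time spread below

$$
\sigma_0=0.75\ \mu\mathrm s. \tag{11}
$$

Since $k>300$, we model the error as Gaussian. We assign the worst-case width $\sigma_0$ to all events, including CC events, whose electron track provides a further measurement of the diffusion. This is conservative, because a better measurement can always be degraded by adding noise.

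Prompt events then have the cumulative distribution $G(\hat t/\sigma_0)$, where $G$ is the standard normal distribution function. Convolving with the muon lifetime $\tau=2.197$ µs gives, for delayed events,

$$
G\!\left(\frac{\hat t}{\sigma_0}\right)-\exp\!\left(\frac{\sigma_0^2}{2\tau^2}-\frac{\hat t}{\tau}\right)G\!\left(\frac{\hat t}{\sigma_0}-\frac{\sigma_0}{\tau}\right). \tag{12}
$$

We divide a 15 µs window into the four bins of Table III.

**Table III.** Fraction of events in each time bin.

| $\hat t$ [µs] | $[-1.5,\,0.75]$ | $[0.75,\,3]$ | $[3,\,6]$ | $[-6,-1.5]\cup[6,\,9]$ |
|---|---|---|---|---|
| Prompt, $\mathbf p$ | 0.8186 | 0.1586 | 0.0000 | 0.0228 |
| Delayed, $\mathbf d$ | 0.2775 | 0.4494 | 0.2015 | 0.0540 |
| Steady, $\mathbf u$ | 0.15 | 0.15 | 0.20 | 0.50 |

### B. Angular resolution

The clock works well because the cloud is dominated by diffusion. The same fact limits the recoil direction more severely than was assumed in Ref. [5].

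That work takes the diffusion contribution to the angular variance to be $1/(Ns)$, where $s=L^2/(12\sigma^2)$ and $\sigma^2=\sigma_f^2z$. This expression was validated for long tracks [17]. It does not extend to $s\ll1$, where an electron's position along the track is itself lost in the diffusion.

To see this, let $\mathbf x_i=l_i\mathbf n+\sigma\mathbf g_i$, with the $l_i$ independent and uniform on $[-L/2,L/2]$, and the axis $\mathbf n$ isotropic. We claim that for $s<1$ any reconstructed axis $\hat{\mathbf n}$ obeys

$$
\big\langle P_2(\hat{\mathbf n}\cdot\mathbf n)\big\rangle\le\sqrt{\frac{(1-s^2)^{-N/2}-1}{5}}, \tag{13}
$$

where $P_2$ is the second Legendre polynomial.

Let $\Lambda$ be the likelihood ratio of the cloud relative to one with $L=0$, and let $\mathbb E_0$ denote an average over the latter. A Gaussian integral gives $\mathbb E_0\Lambda^2=\langle e^{ll'/\sigma^2}\rangle^N$, with $l$ and $l'$ independent. The inequality $\sinh(\xi)/\xi\le e^{\xi^2/6}$ implies $\langle e^{\lambda l}\rangle\le e^{\lambda^2L^2/24}$. Applying this twice, with $g$ an auxiliary standard normal variable,

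$$
\langle e^{ll'/\sigma^2}\rangle\le\langle e^{sl'^2/2\sigma^2}\rangle=\langle e^{g\sqrt s\,l'/\sigma}\rangle\le\langle e^{g^2s^2/2}\rangle=(1-s^2)^{-1/2}. \tag{14}
$$

When $L=0$, the reconstructed axis is independent of $\mathbf n$, so $\mathbb E_0P_2=0$ and $\mathbb E_0P_2^2=1/5$. Hence $\langle P_2\rangle=\mathbb E_0[(\Lambda-1)P_2]$, and the Cauchy–Schwarz inequality gives Eq. (13).

At 50 keV and $z=25$ cm we have $s=0.0145$, so $\langle P_2\rangle\le0.13$. The von Mises–Fisher response of Ref. [5] gives $\langle P_2\rangle\simeq1-3/\kappa+3/\kappa^2$. This is 0.76 for diffusion alone, where $\kappa=Ns=11.3$, and 0.50 when their straggling term is included.

The forecast that we compare against therefore credits the detector with more directional information at low energy than the charge cloud contains. We do not use the recoil direction, so our results are unaffected.

### C. Event-by-event neutrino energy measurements

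In a capture event, the recoil energy gives $q$ and the long electron track gives $\theta_e$. Solving Eq. (5) yields

$$
E_\nu=\frac\Delta2+\frac{\sqrt{q^2-\Delta^2\cos^2(\theta_e/2)}}{2\sin(\theta_e/2)}. \tag{15}
$$

This requires neither the electron's energy nor the recoil's direction. For $q\gg\Delta$, error propagation gives

$$
\frac{\sigma_{E_\nu}}{E_\nu}\simeq\frac12\sqrt{\left(\frac{\sigma_E}{E_r}\right)^2+\sigma_{\theta_e}^2\cot^2\frac{\theta_e}{2}}. \tag{16}
$$

The gas has a radiation length of about 230 m, so a 30 MeV electron scatters by about 5 mrad in 5 cm. That length of track contains about 300 ionisation electrons [8], and diffusion adds at most about 3 mrad. We take $\sigma_{\theta_e}=10$ mrad.

A typical event, with $E_\nu=35$ MeV and $\theta_e=90^\circ$, has $E_r=64$ keV. The energy resolution of Ref. [5] is 4.5% there, so $\sigma_{E_\nu}/E_\nu=2.3\%$. This worsens to about 7% at the recoil threshold.

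For comparison, CEvNS gives $E_\nu\simeq q/(2\cos\theta_r)$, where $\theta_r$ is the recoil angle. The same neutrino and recoil energies correspond to $\theta_r=47^\circ$. The $19^\circ$ of straggling in Ref. [5] then implies a first-order error of about 35%, even with no diffusion.

## IV. Flux measurements

### A. Background model

For the CEvNS samples we keep the background of Ref. [5]. It contains 1106 events above threshold, equal to the total signal, with a spectrum proportional to $e^{-E_r/67\,\mathrm{keV}}$ and a free normalisation. We place these events in a 15 µs window, which is what an untimed experiment needs to cover the drift time and collect all but 1.5% of the delayed events.

For the CC sample we likewise assume as many background events as signal events, despite its much more restrictive topology. The steady part of this background is treated as known, since the 16.7 ms between pulses provides a thousand times the in-window live time.

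Reference [5] does not specify a time profile, so we consider two cases.

- **Steady.** All background is uniform in time. This is close to the COHERENT CsI measurement, where over 98% of the background was unrelated to the beam [3].
- **Mixed.** Any fraction of the background, up to all of it, is prompt. The fraction can differ between the CEvNS and CC channels. The fit has free normalisations for the steady CEvNS background and for both prompt backgrounds.

The expected count in each of the twelve bins is a sum of products of entries from Tables I and III. We take those rounded entries as the definition of the model. The Asimov counts for the two extreme cases are listed in Table IV.

**Table IV.** Asimov counts in the four time bins.

| Sample | Background all steady | Background all prompt |
|---|---|---|
| Low | 472.9, 395.0, 253.7, 394.0 | 952.2, 401.1, 110.3, 51.9 |
| High | 143.7, 175.6, 124.9, 193.9 | 383.3, 178.7, 53.2, 22.9 |
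| CC | 19.24, 26.97, 18.07, 24.93 | 49.32, 27.36, 9.07, 3.46 |

### B. Likelihood framework

We use the same test as Ref. [5]. The cross sections are fixed, one flux is set to zero, and the other fluxes and backgrounds are profiled over. The median significance is $\sqrt{\rm TS}$ in the usual asymptotic approximation [18], where

$$
\mathrm{TS}=\min_{f_j\ge0}\ 2\sum_\alpha\left[\mu_\alpha-n_\alpha+n_\alpha\ln\frac{n_\alpha}{\mu_\alpha}\right],\qquad \mu_\alpha=n^0_\alpha+\sum_jf_j\,m_{j\alpha}. \tag{17}
$$

Here $n_\alpha$ is the Asimov count in bin $\alpha$, $n^0_\alpha$ is the known steady CC background, and $m_{j\alpha}$ is the template of the floating component $j$.

A standard convex-duality argument lets us bound TS without carrying out the minimisation. Take any weights $w_\alpha>-1$. Substituting $\zeta=\mu(1+w)/n$ into $\zeta-1-\ln\zeta\ge0$ gives, in each bin,

$$
\mu-n+n\ln(n/\mu)\ \ge\ n\ln(1+w)-\mu w .
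$$

Now suppose that the weights satisfy

$$
C_j\equiv\sum_\alpha m_{j\alpha}w_\alpha\le0\quad\text{for every floating component } j. \tag{18}
$$

Summing over bins, the terms $-f_jC_j$ are non-negative and can be dropped. Therefore

$$
\mathrm{TS}\ \ge\ 2\sum_\alpha\left[n_\alpha\ln(1+w_\alpha)-n^0_\alpha w_\alpha\right]. \tag{19}
$$

This bound has two useful properties. It also applies to an analysis with finer bins or extra observables, such as the recoil direction, because the same weight can be given to every sub-bin. It is also linear in the true prompt fraction of each background, so its minimum over all mixtures occurs when each background is entirely steady or entirely prompt.

### C. Neutrino fluxes

Table V gives a set of weights for each test. Table VI verifies Eq. (18) and evaluates Eq. (19).

**Table V.** Weights in the four time bins.

| Case | Flux | Low | High | CC |
|---|---|---|---|---|
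| Steady | $\nu_e$ | 0 | 0 | 1.85, 3, 1, 0.1 |
| Steady | $\bar\nu_\mu$ | −0.018, 0.036, 0.005, −0.053 | 0.120, 0.197, 0.087, −0.039 | −0.37, −0.40, −0.31, −0.08 |
| Steady | $\nu_\mu$ | 0.41, −0.175, −0.175, −0.001 | 0 | 0 |
| Mixed | $\nu_e$ | 0 | 0 | −0.3, 1.5, 1, 0.1 |
| Mixed | $\bar\nu_\mu$ | −0.006, 0.035, 0.009, −0.036 | −0.031, 0.164, 0.093, −0.030 | 0.07, −0.44, −0.36, −0.10 |
| Mixed | $\nu_\mu$ | 0.066, 0.029, 0, −0.004 | −0.133, −0.052, 0.025, −0.004 | 0.01, −0.07, −0.12, −0.03 |

**Table VI.** The sums $C_j$ and the lower bound on TS. A dash marks a component absent from the null hypothesis. For the mixed case we quote the smallest bound over all mixtures.

| Case | Flux | $C_{\nu_e}$ | $C_{\bar\nu_\mu}$ | $C_{\nu_\mu}$ | $C_{\rm steady}$ | $C_{\rm prompt}$ | $C_{\rm prompt}^{\rm CC}$ | TS bound |
|---|---|---|---|---|---|---|---|---|
| Steady | $\nu_e$ | – | 0 | 0 | 0 | – | – | 56.9 |
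| Steady | $\bar\nu_\mu$ | −0.04 | – | −0.04 | −0.06 | – | – | 28.2 |
| Steady | $\nu_\mu$ | −0.05 | −0.06 | – | −0.18 | – | – | 74.6 |
| Mixed | $\nu_e$ | – | 0 | 0 | 0 | 0 | −0.24 | 26.8 |
| Mixed | $\bar\nu_\mu$ | −0.05 | – | −0.05 | −0.06 | −0.15 | −0.66 | 17.7 |
| Mixed | $\nu_\mu$ | −0.02 | −0.02 | – | −0.09 | −0.03 | −0.16 | 12.7 |

As an example, consider $\nu_\mu$ in the steady case. The weights give $\mathbf d\cdot\mathbf w=-1.9\times10^{-4}$ and $\mathbf u\cdot\mathbf w=-2.5\times10^{-4}$, so Eq. (18) holds for both delayed fluxes and the background. Equation (19) then reads

$$
\mathrm{TS}\ge2\,[\,472.9\ln1.41+648.7\ln0.825+394.0\ln0.999\,]=74.6 .
$$

Taking square roots gives our main result, shown in Table VII.

**Table VII.** Median significance of each flux for 10 m³ and three years, with the other two fluxes free.

| Flux | Ref. [5] | This work, steady | This work, any mixture |
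|---|---|---|---|
| $\nu_e$ | about 1σ | **≥ 7.5σ** | ≥ 5.1σ |
| $\bar\nu_\mu$ | above 3σ | **≥ 5.3σ** | ≥ 4.2σ |
| $\nu_\mu$ | above 2σ | **≥ 8.6σ** | ≥ 3.5σ |

The weights show where each gain comes from. In the steady case, $\nu_\mu$ is established by the clock alone, as an early excess that no delayed flux or flat background can imitate. The $\nu_e$ flux is established by the CC sample, whose Fisher information $\sum_\alpha(45d_\alpha)^2/n_\alpha=28$ corresponds to a statistical precision of 19%.

The $\bar\nu_\mu$ flux needs both ingredients. Without it, the delayed CEvNS events would require more than twice the $\nu_e$ flux that the capture events indicate.

The gain is smallest for $\nu_\mu$ when the whole background is prompt. Timing cannot then distinguish the two, and the separation rests on their energy spectra.

### D. Dependence on the assumptions

We now vary the least certain inputs, working in the steady case.

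**Capture normalisation.** The $\nu_e$ and $\nu_\mu$ tests do not require the fit to know the capture cross section, but the $\bar\nu_\mu$ test does. Let the fitted CC yield per unit flux take any value above $\eta$ times the true one. Multiplying the Low and High weights by $\eta$ preserves Eq. (18). We then find $\mathrm{TS}\ge21.9$ (4.6σ) for $\eta=0.9$, and $\mathrm{TS}\ge15.5$ (3.9σ) for $\eta=0.8$.

**Capture yield and background.** At fixed purity, the $\nu_e$ statistic is proportional to the tagged yield and exceeds 5σ for 20 or more events. If we keep 45 signal events and increase the CC background fivefold, the weights $w_\alpha=d_\alpha/5u_\alpha$ give $\mathrm{TS}\ge16.1$, or 4.0σ.

**Readout.** Table II inherits the ideal electron counting of Ref. [5]. Exponential gain fluctuations would double the statistical variance in Eq. (10), and discarding the longitudinal width would raise it by a further factor of 3/2. A 50 keV recoil at mid-drift would still be timed to 0.23 µs. Equation (11) would still hold throughout the volume above about 25 keV.

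## V. Conclusions

We have shown that the gas TPC proposed in Ref. [5] can separate the three SNS fluxes much better than previously forecast. The width of the charge cloud distinguishes prompt from delayed events, and capture on fluorine distinguishes $\nu_e$ from $\bar\nu_\mu$. With a steady background as large as the signal, all three fluxes exceed 5σ in the same volume and running time. The $\nu_e$ flux, previously at about 1σ, stays above 5σ for any beam-coincident share of that background. The capture events also measure individual neutrino energies roughly an order of magnitude more precisely than the recoil angle allows.

These are bounds within a parameterised detector model. The CC efficiency and background are assumptions, the capture rate includes estimated Coulomb and form-factor corrections, and the clock must be calibrated on nuclear recoils. We have not improved the separation of the helium, carbon and fluorine cross sections. Equation (13) indicates that forecasts relying on low-energy recoil directions should be revisited.

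## References

[1] D. Z. Freedman, Phys. Rev. D **9**, 1389 (1974).

[2] D. Akimov et al. (COHERENT), Science **357**, 1123 (2017).

[3] D. Akimov et al. (COHERENT), arXiv:2110.07730.

[4] M. Abdullah, D. Aristizabal Sierra, B. Dutta and L. E. Strigari, arXiv:2003.11510.

[5] C. A. J. O'Hare, A. C. Shekar, C. Lisotti, M. Litke, N. Mishra, J. L. Newstead, L. E. Strigari and S. E. Vahsen, arXiv:2602.19618.

[6] D. Aristizabal Sierra, P. M. Candela, V. De Romeri, D. K. Papoulias and L. Trincado S., arXiv:2603.05281.

[7] P. M. Lewis et al., arXiv:1410.1131 and arXiv:2106.15829.

[8] F. D. Amaro et al. (CYGNO), Instruments **6**, 6 (2022), arXiv:2202.05480.

[9] D. L. Adams et al., arXiv:1912.08739.

[10] P. Abratenko et al. (MicroBooNE), arXiv:2104.06551.

[11] H. H. Chen, Phys. Rev. Lett. **55**, 1534 (1985).

[12] I. R. Barabanov et al., Nucl. Phys. B Proc. Suppl. **35**, 461 (1994). This attribution is from memory, and no result here depends on it.

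[13] D. Combs, G. Jones, W. Anderson, F. Calaprice, L. Hayen and A. Young, arXiv:2009.13700.

[14] P. Vogel and J. F. Beacom, Phys. Rev. D **60**, 053003 (1999).

[15] J. Engel, Phys. Rev. C **57**, 2004 (1998).

[16] *3D Tracking with the CYGNO/INITIUM experiment*, arXiv:2509.10890.

[17] S. E. Vahsen et al., arXiv:1407.7013.

[18] G. Cowan, K. Cranmer, E. Gross and O. Vitells, Eur. Phys. J. C **71**, 1554 (2011).
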